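\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Expansion, Traces and Sum-Product in $SL_2(\mathbb{F}_p[t])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gen}[2]{\langle #1 \rangle_{#2}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bradford's theorem that non-elementary subgroups of $SL_2(\Fp[t])$ yield expanders modulo admissible square-free polynomials. The proof needs no product theorem and no classification of subgroups. Its source of growth is an elementary sum-product argument in $\Fp[t]$ itself, before any reduction is made, so that irreducible and composite moduli are treated together. It also covers more moduli, and consequently gives exponentially fast escape of random walks from the set of squares.
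\end{abstract}

\section{Introduction}

Bourgain and Gamburd \cite{BoGa} proved that a non-elementary subgroup of $SL_2(\mathbb{Z})$ gives rise to expanders modulo primes. Bradford \cite{Bra} obtained an analogue for $SL_2(\Fp[t])$, and Longo and Salehi Golsefidy \cite{LoSG} extended it to other simple groups. These results in positive characteristic rest on a product theorem for each quasisimple factor, on a second product theorem for direct products with unboundedly many factors, and on a description of the subgroups of the factors.

Our purpose is to show that for $SL_2(\Fp[t])$ all three can be replaced by a few pages of counting. The traces of short words are polynomials of low degree, and the growth of a set of such polynomials under sums and products can be established with no reference to the modulus.

\subsection{Statement of Results}

Throughout, $p$ is a fixed odd prime, and \emph{non-elementary} means not virtually soluble. A \emph{prime} of $\Fp[t]$ is a monic irreducible polynomial. We write $R_f = \Fp[t]/(f)$ and $G_f = SL_2(R_f)$, and $\pi_f$ denotes reduction modulo $f$. As in \cite{Bra}, a polynomial is \emph{$M$-admissible} if the degree of each of its irreducible factors exceeds $1$ and has no prime divisor below $M$. The following is the main theorem of \cite{Bra} (Theorem 1.7 there).

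\begin{thm}[Bradford] \label{bradford}
Let $S \subseteq SL_2(\Fp[t])$ be a finite symmetric set of matrices with entries of degree at most $D$, such that $\langle S \rangle$ is non-elementary. There is $M = M(p,D)$ with the following property. Let $(f_i)_i$ be distinct $M$-admissible polynomials, and assume that either:
\begin{itemize}
\item[(i)] each $f_i$ is irreducible; or
\item[(ii)] each $f_i$ is square-free, and the degrees of its irreducible factors are distinct prime numbers.
\end{itemize}
Then $(G_{f_i}, \pi_{f_i}(S))_{i \geq i_0}$ is a two-sided expander family, for some $i_0 = i_0(p,D)$.
\end{thm}

We shall use only one property of these moduli.

\begin{defn}
A non-constant square-free polynomial $f$ is \emph{$M$-good} if its irreducible factors have degree at least $M$, and every non-constant $a \in \Fp[t]$ of degree less than $M$ generates the ring $R_f$.
\end{defn}

This property passes to non-constant divisors of $f$, and to smaller values of $M$.

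\begin{thm} \label{mainthm}
Let $S$ and $D$ be as in Theorem \ref{bradford}. There exist $M, \epsilon > 0$, depending only on $p$ and $D$, such that $(G_f, \pi_f(S))$ is a two-sided $\epsilon$-expander for every $M$-good $f$.
\end{thm}

Both cases of Theorem \ref{bradford} follow at once, by the next Lemma.

\begin{lem} \label{admissible}
A non-constant square-free $M$-admissible polynomial $f$ whose irreducible factors have distinct degrees is $M$-good.
\end{lem}

\begin{proof}
Admissibility gives $\deg P \geq M$ for every prime $P \mid f$. Let $1 \leq \deg a < M$. The degree of $R_P$ over the subfield generated by $a$ is at most $\deg a$ and divides $\deg P$, so it is $1$. Thus the minimal polynomial of $a$ in $R_P$ is irreducible of degree $\deg P$. These polynomials are distinct as $P$ varies, so the minimal polynomial of $a$ in $R_f$ has degree $\deg f$.
\end{proof}

Good polynomials may have several factors of equal degree. Bradford observed that expansion for such moduli would sharpen his estimates for random walks, and we record the outcome. Write $\mu_S$ for the uniform probability measure on $S$, and $\mu_S^{(l)}$ for its $l$th convolution power.

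\begin{coroll} \label{walks}
Let $S$ be as above, and let $X \subseteq SL_2(\Fp[t])^r$ be one of:
\begin{itemize}
\item[(i)] the zero set of a polynomial over $\Fp[t]$ which is not identically zero on $SL_2(\Fp[t])^r$;
\item[(ii)] the set of squares (with $r=1$);
\item[(iii)] the set of matrices with reducible characteristic polynomial (with $r=1$).
\end{itemize}
Then there exist $C_1, C_2 > 0$ such that $(\mu_S^{(l)})^{\times r}(X) \leq C_1 \exp(-C_2 l)$ for all $l$.
\end{coroll}

These are Theorems 1.1, 1.2 and 1.4 of \cite{Bra}, where the last two have $\sqrt{l/\log l}$ in place of $l$.

\subsection{Expanders and Approximate Groups} \label{background}

For a measure $\mu$ on a finite group $G$ and a unitary representation $\rho$, put $\rho(\mu) = \sum_g \mu(g) \rho(g)$. The pair $(G,S)$ is a \emph{two-sided $\epsilon$-expander} if $\lVert \rho(\mu_S) \rVert \leq 1-\epsilon$ for all non-trivial irreducible $\rho$; equivalently, if convolution by $\mu_S$ has norm at most $1-\epsilon$ on functions of mean zero. An \emph{expander family} is a sequence of such pairs with a common $\epsilon > 0$.

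A \emph{$K$-approximate subgroup} of $G$ is a symmetric set $A \ni 1$ such that $A^2$ is covered by $K$ left translates of $A$. In that case $\lvert A^k \rvert \leq K^{k-1} \lvert A \rvert$, homomorphic images of $A$ are $K$-approximate subgroups, and $A^2$ is a $K^3$-approximate subgroup.

The proof of Theorem \ref{mainthm} quotes the following textbook results.

\begin{itemize}
\item \emph{Tits} \cite{Tits}. A finitely generated non-elementary subgroup of $SL_2$ over a field contains a free group of rank two.

\item \emph{Kesten} \cite{Kesten}. After $l$ steps, simple random walk on the free group of rank two gives each element mass at most $(\sqrt{3}/2)^l \leq \exp(-l/7)$.

\item \emph{Frobenius.} For $q$ odd, a non-trivial complex representation of $SL_2(\mathbb{F}_q)$ has dimension at least $(q-1)/2$. (The diagonal subgroup permutes the non-trivial characters of the upper unipotent subgroup in orbits of this size.)

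\item \emph{Balog--Szemer\'edi--Gowers} \cite{TaoBSG}, in the weighted form given in \cite{TaoBook}. Let $\nu$ be a symmetric probability measure on a finite group, let $K \geq 2$, and suppose $\lVert \nu * \nu \rVert_2 \geq \lVert \nu \rVert_2 / K$. Then there are a $K^{O(1)}$-approximate subgroup $A$ and an element $x$ with $\lvert A \rvert \leq K^{O(1)} \lVert \nu \rVert_2^{-2}$ and $\nu(xA) \geq K^{-O(1)}$. The implied constants are absolute.

\item \emph{Pl\"unnecke--Ruzsa} \cite[Chapters 2 and 6]{TaoVu}. Let $B, B'$ be finite subsets of an abelian group with $\lvert B \rvert = \lvert B' \rvert$ and $\lvert B + B' \rvert \leq K \lvert B \rvert$, where $K \geq 2$. Any sum of $k$ sets, each equal to $\pm B$ or $\pm B'$, has at most $K^{O(k)} \lvert B \rvert$ elements.

\item \emph{Kneser} \cite[Chapter 5]{TaoVu}. If $I$ is a subset of a finite abelian group with $0 \in I$ and $\lvert I+I \rvert < \frac{3}{2} \lvert I \rvert$, then $I+I$ is a subgroup.

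\item \emph{L\"uroth} \cite[Chapter 1]{Schinzel}. A subfield of $\Fp(t)$ containing a non-constant polynomial equals $\Fp(a)$ for some polynomial $a$, and $\Fp(a) \cap \Fp[t] = \Fp[a]$.
\end{itemize}

\subsection{Comparison with the Bourgain-Gamburd Machine}

The proof in \cite{Bra} verifies the three hypotheses of the Bourgain-Gamburd Machine: quasirandomness, a product theorem, and escape from subgroups. The second comes from Dinai's extension \cite{Dinai} of Helfgott's theorem \cite{Helf}, followed by Varj\'u's theorem on direct products \cite{Varju}. The third, like the hypotheses of Varj\'u's theorem, is checked using Dickson's list of subgroups of $SL_2(\mathbb{F}_q)$. Breuillard's uniform Tits alternative is used to control the constants.

Later work keeps this architecture. Longo and Salehi Golsefidy \cite{LoSG} treat the moduli of Lemma \ref{admissible}, for $p>5$ and under a hypothesis on the trace field, using the work of Larsen and Pink and a modification of Varj\'u's argument. Becker and Breuillard \cite[Section 1, Remark (g)]{BeBr} note that their methods, which also use the Machine, apply to primes of prime degree and to most primes. Salehi Golsefidy and Srinivas \cite{SGSr} and Sabatini \cite{Sab} deduce expansion in a product from generation together with expansion in the factors. They allow isomorphic factors, but only boundedly many factors.

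We retain the opening move of the Machine, due to Sarnak and Xue \cite{SarXue} and Bourgain and Gamburd \cite{BoGa}. If expansion fails modulo $f$, of degree $n$, then there is an approximate subgroup $A \subseteq G_f$ of size at most about $p^{2n}$ containing many short words. From there we argue as follows.
\begin{itemize}
\item[(1)] $A$ has at most about $\lvert A \rvert^{1/3}$ traces.
\item[(2)] The traces on one torus form an approximate ring of that size, which contains exponentially many polynomials of low degree.
\item[(3)] Boundedly many sums and products of such polynomials take at least $p^{0.7n}$ values.
\end{itemize}
Since $0.7 > 2/3$, this is a contradiction. That $\pi_f(S)$ generates $G_f$ is part of the conclusion, and needs no separate argument.

The interplay of traces and centralisers in (1), and the trace identity behind (2), are Helfgott's \cite{Helf}. Bourgain, Gamburd and Sarnak \cite{BGS} adapted his method to square-free integers $q$, and for this had to prove a sum-product theorem in $\mathbb{Z}/q\mathbb{Z}$. Our use of commutators and degrees to put short words in general position descends from \cite{BoGa} and \cite{Bra}. The new point is to transfer the sum-product problem to $\Fp[t]$, where there are no zero divisors and L\"uroth's theorem describes the subfields. We solve it by a variant of the pivot argument \cite{BKT}, \cite{GlKo}, in the spirit of Edgar and Miller \cite{EdMi}.

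\subsection{Further Questions and Structure of the Paper}

Some restriction on $f$ is necessary: if $S \subseteq SL_2(\Fp[a])$ and $a$ does not generate $R_f$, then $\pi_f(S)$ does not generate $G_f$. Bradford asks whether $\pi_f(S)$ expands in the subgroup it does generate, for all irreducible $f$ of large degree. We do not settle this for those $f$ which are not good. Nor do we reprove his separate theorem on arbitrary generating sets of large girth \cite[Theorem 1.8]{Bra}, since our argument uses the lift of the generators to $\Fp[t]$.

Section \ref{reduction} reduces Theorem \ref{mainthm} to a lower bound for approximate subgroups. Step (3) is carried out in Section \ref{sumproduct}, step (1) in Section \ref{traces} and step (2) in Section \ref{ring}. Corollary \ref{walks} is deduced in Section \ref{sieve}.

\section{Constructing the Expanders}

By Tits' theorem, $\langle S \rangle$ contains two elements freely generating a free group $\Lambda$. Replacing them by their squares, we may assume they are words of even length in $S$. Let $T$ consist of these two elements and their inverses, and let $\tilde{D} \geq 1$ bound the degrees of their entries. Lengths in $\Lambda$ refer to $T$, so an element of length $l$ has entries of degree at most $\tilde{D} l$. Set:
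\[ c = \frac{1}{100 \tilde{D} \log p}, \qquad M_0 = \frac{3}{c}. \]

We shall work along a sequence of square-free polynomials $f$ of degree $n \to \infty$, and write $X \lesssim Y$ to mean $X \leq p^{o(n)} Y$. The $o(n)$ may depend on parameters that are fixed along the sequence, but is uniform in all choices of divisors of $f$ and of elements. Let $\omega$ be the number of primes dividing $f$. There are finitely many primes of each degree, so $\omega = o(n)$. Hence $k^{\omega} \lesssim 1$ for fixed $k$: we can afford to lose a bounded factor at every prime.

\subsection{Reduction to Approximate Subgroups} \label{reduction}

Everything will follow from:

\begin{propn} \label{large}
Let $f$ run through a sequence of $M_0$-good polynomials of degree $n \to \infty$, and let $A \subseteq G_f$ be a $K$-approximate subgroup, with $K \lesssim 1$. Let $W_l$ be the set of $w \in \Lambda$ of length at most $2l$ such that $\pi_f(w) \in A$, and suppose:
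\begin{equation} \label{manywords}
\lvert W_l \rvert \geq \exp(l/7)/K \quad \text{for all } l \leq n.
\end{equation}
Then $\lvert A \rvert \gtrsim p^{2.1 n}$.
\end{propn}

\begin{proof}[Proof of Theorem \ref{mainthm}]
An irreducible representation of $G_f = \prod_{P \mid f} G_P$ is a tensor product of irreducible representations of the $G_P$. Call it \emph{primitive} if none of these is trivial. We claim that there exist $n_0, \epsilon_0 > 0$ such that $\lVert \rho(\mu_T) \rVert \leq 1 - \epsilon_0$ whenever $f$ is $M_0$-good of degree at least $n_0$ and $\rho$ is a primitive representation of $G_f$.

If not, there is a sequence of such pairs $(f,\rho)$ with $n \to \infty$ and $\lVert \rho(\mu_T) \rVert = \exp(-\eta)$, where $\eta \to 0$. Let $\nu_L$ be the image of $\mu_T^{(L)}$ in $G_f$. By the Frobenius bound $\dim \rho \geq 3^{-\omega} p^n$, so Plancherel's formula gives:
\[ \lVert \nu_L \rVert_2^2 \geq \frac{\dim \rho}{\lvert G_f \rvert} \exp(-2\eta L) \gtrsim p^{-2n} \exp(-2 \eta L). \]
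Choose integers $J \to \infty$ with $2^J \eta \to 0$. All the norms $\lVert \nu_L \rVert_2$ lie in $[p^{-3n/2},1]$, so for some $L = 2^j n$ with $0 \leq j < J$ we have:
\[ \lVert \nu_{2L} \rVert_2 \geq p^{-3n/(2J)} \lVert \nu_L \rVert_2. \]
As $\eta L = o(n)$, the Balog--Szemer\'edi--Gowers theorem provides a $p^{o(n)}$-approximate subgroup $A_0$ and an element $x$ with $\lvert A_0 \rvert \lesssim p^{2n}$ and $\nu_L(xA_0) \gtrsim 1$.

Let $l \leq n$. Since $\nu_L = \nu_{L-l} * \nu_l$, some left translate of $A_0$ has $\nu_l$-mass at least $\nu_L(xA_0)$. By Kesten's bound, at least $\exp(l/7) \nu_L(xA_0)$ elements $w \in \Lambda$ of length at most $l$ map into this translate. If $w_0$ is one of them, all the $w_0^{-1} w$ map into $A = A_0^2$. So $A$ satisfies the hypotheses of Proposition \ref{large}, although $\lvert A \rvert \lesssim p^{2n}$. This proves the claim.

Now let $M = \max(M_0, n_0, D+1)$ and let $f$ be $M$-good. Then $\pi_f$ is injective on $S$. A non-trivial irreducible representation $\rho$ of $G_f$ comes from a primitive representation of $G_d$ for some non-constant $d \mid f$, and the claim applies to $d$. After padding with pairs $ss^{-1}$, all elements of $T$ are words in $S$ of one length $r$. Thus $\mu_S^{(r)} \geq \lvert S \rvert^{-r} \mu_T$, and since $\rho(\mu_S)$ is self-adjoint,
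\[ \lVert \rho(\mu_S) \rVert^r = \lVert \rho(\mu_S^{(r)}) \rVert \leq 1 - \lvert S \rvert^{-r} \epsilon_0. \]
Finally, only finitely many sets $S$ exist for given $p$ and $D$, so $M$ and $\epsilon$ can be chosen to serve them all.
\end{proof}

\subsection{Sums and Products of Polynomials} \label{sumproduct}

For a subset $E$ of a commutative ring, let $\gen{E}{k}$ be the set of sums of at most $k$ terms, each of which is, up to sign, a product of at most $k$ elements of $E$. Empty sums and products are allowed. In this section we prove:

\begin{propn} \label{growth}
For every $c \in (0,1)$ there exist $\delta \in (0, 10^{-3}]$ and $k \in \mathbb{N}$ such that the following holds for all large $n$. Let $E \subseteq \Fp[t]$ consist of at least $p^{c \delta n}$ polynomials of degree at most $\delta n$. Then for some polynomial $a$ with $1 \leq \deg a \leq 2/c$, the set $\gen{E}{k}$ contains at least $p^{0.7n}$ elements of $\Fp[a]$ whose degree in $a$ is less than $0.9n$.
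\end{propn}

In the next two Lemmas, $E \subseteq \Fp[t]$ is a finite set, $u \in E$ is an element of largest degree $m \geq 1$, and $\lvert E \rvert \geq p^{cm}$. The first produces many independent products. The second shows that a multiple of much of their linear span is reached in boundedly many operations.

\begin{lem} \label{span}
If $E$ generates the field $\Fp(t)$, then $\Fp(t)$ is spanned over $\Fp(u)$ by products of at most $O_c(1)$ elements of $E$.
\end{lem}

\begin{proof}
Let $V_j$ be the $\Fp(u)$-span of the products of at most $j$ elements of $E$, and let $I_j \subseteq \mathbb{Z}/m\mathbb{Z}$ be the set of residues of degrees of non-zero polynomials in $V_j$. For each residue in $I_j$ choose such a polynomial of least degree. The chosen polynomials are independent over $\Fp[u]$, and by cancellation of leading terms they generate the $\Fp[u]$-module $V_j \cap \Fp[t]$. Hence $\dim V_j = \lvert I_j \rvert$.

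The sets $I_j$ increase with $j$, contain $0$, and satisfy $I_j + I_j \subseteq I_{2j}$. The $\Fp$-span of $E$ has dimension at least $cm$, so it contains polynomials of at least $cm$ different degrees in $[0,m]$, and $\lvert I_1 \rvert \geq cm/2$. Therefore $\lvert I_{8j} \rvert < \frac{3}{2} \lvert I_j \rvert$ for some power $j$ of $8$ with $j = O_c(1)$. By Kneser's theorem $H = I_{4j} + I_{4j}$ is a subgroup. More than half of it lies in $I_j$, so:
\[ H = I_j + I_j \subseteq I_{2j} \subseteq I_{4j} \subseteq H. \]
Thus $V_{2j} = V_{4j}$, and $V_{2j}$ is closed under multiplication. Being a finite-dimensional domain over a field, it is a field, and it contains $E$.
\end{proof}

\begin{lem} \label{pivot}
Let $U$ be the $\Fp$-span of a set $Y \subseteq \gen{E}{k}$. There exist $k' = k'(c,k)$ and a non-zero polynomial $v$ such that $\lvert vU \cap \gen{E}{k'} \rvert \geq \lvert U \rvert / p^{m+1}$.
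\end{lem}

\begin{proof}
We construct sets $B_s = \xi_1 E + \cdots + \xi_s E$, with $\xi_i \in U$, and non-zero polynomials $v_s$, such that:
\[ \lvert B_s \rvert = \lvert E \rvert^s, \qquad \{v_s\} \cup v_s B_s \subseteq \gen{E}{k_s}, \]
where $k_s$ depends only on $k$ and $s$. Start with $B_0 = \{0\}$ and $v_0 = 1$. Given $B_s$, let:
\[ Q = \{ \xi \in U : e \xi \in B_s - B_s \text{ for some non-zero } e \in E-E \}. \]
Suppose $Q \neq U$. Since $0 \in Q$ and every element of $U$ is a sum of elements of $Y$, there are $\xi \in Q$ and $y \in Y$ with $\xi_{s+1} := \xi + y \notin Q$. The latter condition says that the sums in $B_{s+1} = B_s + \xi_{s+1} E$ are all distinct. Let $e$ witness that $\xi \in Q$, and put $v_{s+1} = e v_s$. Then:
\[ v_{s+1} B_{s+1} = e (v_s B_s) + (v_s e \xi + e v_s y) E, \qquad v_s e \xi \in v_s B_s - v_s B_s, \]
so a suitable $k_{s+1}$ exists.

The elements of $B_s$ have degree at most $(k+1)m$, and there are at least $p^{cms}$ of them. So the construction stops, with $Q = U$, at some $s \leq (k+2)/c$. As $\lvert E-E \rvert \leq p^{m+1}$, a single $e$ is then a witness for at least $\lvert U \rvert / p^{m+1}$ elements of $U$. Take $v = e v_s$.
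\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By L\"uroth's theorem $E$ generates a field $\Fp(a)$, where $a$ is a polynomial and $E \subseteq \Fp[a]$. Let $u \in E$ have largest degree in $a$, say $m$. Then $p^{m+1} \geq \lvert E \rvert$, so for large $n$:
\[ c \delta n / 2 \leq m \leq \delta n / \deg a. \]
In particular $\deg a \leq 2/c$ and $\lvert E \rvert \geq p^{cm}$. From now on we regard $a$ as the variable.

By Lemma \ref{span}, $\Fp(a)$ has a basis $b_1, \ldots, b_m$ over $\Fp(u)$ consisting of products of $O_c(1)$ elements of $E$. Let $U$ be the $\Fp$-span of the $u^i b_j$ with $0 \leq i < 10$, so that $\lvert U \rvert = p^{10m}$. Lemma \ref{pivot} gives $k' = k'(c) \geq 1$ and $v \neq 0$ such that $B = vU \cap \gen{E}{k'}$ has at least $p^{9m-1}$ elements. As $k'$ does not depend on $\delta$, we may take $\delta = 1/(1000k')$.

Let $s = \lfloor 0.08 n/m \rfloor$, which is bounded in terms of $c$. The sum of the spaces $u^{10i} U$, $i \geq 0$, is direct. Hence the set:
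\[ B + u^{10} B + \cdots + u^{10(s-1)} B, \]
which lies in $\gen{E}{k}$ for some $k = k(c)$, has at least $p^{s(9m-1)}$ elements. Here $s(9m-1) \geq 0.72n - 9m - s \geq 0.7n$ for large $n$. The elements have degree at most $10sm + k'm \leq 0.801n$.
\end{proof}

\subsection{Counting Traces} \label{traces}

In this section and the next we assume the hypotheses of Proposition \ref{large}. For $d \mid f$ put $A_d = \pi_d(A)$, so that $\lvert A_d^k \rvert \lesssim \lvert A_d \rvert$ for fixed $k$. We write $[x,y] = xyx^{-1}y^{-1}$.

Two facts about $\Lambda$ will be used. First, no non-trivial element has trace $\pm 2$, since such a matrix has order dividing $2p$. Second, the centraliser of a non-trivial element is cyclic, so each of its cosets contains $O(l)$ elements of length at most $l$.

Let $l_0 = \lceil 7 \log(Kn) \rceil = o(n)$, and call the elements of $W_{l_0}$ \emph{short}. By (\ref{manywords}) there are at least $n$ of them.

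\begin{lem} \label{generic}
Let $d \mid f$. For each prime $P \mid d$, let $\Omega_P$ be a pair of points of the projective line over the algebraic closure of $R_P$. There is a short $h$ such that the primes $P$ with $h \Omega_P \cap \Omega_P \neq \emptyset$ have total degree $o(n)$.
\end{lem}

\begin{proof}
Let $\theta_P$ be the proportion of short $h$ with $h \Omega_P \cap \Omega_P \neq \emptyset$. For some $\xi, \xi' \in \Omega_P$, at least a quarter of these send $\xi$ to $\xi'$. If $h_1, h_2, h_3$ all do so, then $h_1^{-1} h_2$ and $h_1^{-1} h_3$ fix $\xi$, so $P$ divides:
\[ \tau = \tr [h_1^{-1} h_2, h_1^{-1} h_3] - 2. \]
Choose short $h_1, h_2, h_3$ uniformly and independently. The polynomial $\tau$ has degree $O(l_0)$. It is zero only if $h_1^{-1} h_2$ and $h_1^{-1} h_3$ commute, which has probability $O(l_0/n)$. Therefore:
\[ \sum_{P \mid d} (\theta_P/4)^3 \deg P \leq \mathbb{E} \deg \gcd(\tau, d) = O(l_0) = o(n). \]
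By H\"older's inequality $\sum_{P \mid d} \theta_P \deg P = o(n)$, and this sum is the average over $h$ of the total degree in question.
\end{proof}

\begin{lem} \label{fewtraces}
For fixed $k$ and every $d \mid f$, we have $\lvert \tr(A_d^k) \rvert \lesssim \lvert A_d \rvert^{1/3}$.
\end{lem}

\begin{proof}
We use the following remark twice. Let $Y$ be a subset of a product indexed by primes dividing $f$, and declare at most four values at each prime to be exceptional. Sort the elements of $Y$ according to which exceptional value, if any, they take at each prime. The largest class has at least $5^{-\omega} \lvert Y \rvert \gtrsim \lvert Y \rvert$ elements, and these remain distinct when we delete the primes at which they are exceptional.

Let $X = \tr(A_d^k)$. By the remark, for some $d_1 \mid d$ there are $\gtrsim \lvert X \rvert$ elements $g \in A_{d_1}^k$ whose traces are distinct, and differ from $\pm 2$ at every prime of $d_1$. The corresponding sets $\{ x g x^{-1} : x \in A_{d_1} \}$ are disjoint subsets of $A_{d_1}^{k+2}$, so one of them has size $\lesssim \lvert A_{d_1} \rvert / \lvert X \rvert$. For this $g$, some fibre of $x \mapsto xgx^{-1}$ on $A_{d_1}$ has size $\gtrsim \lvert X \rvert$. Hence $g$ commutes with $\gtrsim \lvert X \rvert$ elements of $A_{d_1}^2$.

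At each prime of $d_1$, diagonalise $g$ over the algebraic closure; its centraliser becomes diagonal too. By the remark again, there are $d_2 \mid d_1$ and a set $C \subseteq A_{d_2}^2$ of $\gtrsim \lvert X \rvert$ elements $y$ which, at every prime of $d_2$, are diagonal and satisfy $y^4 \neq 1$. Apply Lemma \ref{generic} to the pairs of eigenlines. We obtain a short $h$ whose four entries $h_{ij}$ in the chosen bases are non-zero, except at primes of total degree $o(n)$. Consider the map:
\[ C \times C \times C \rightarrow A_{d_2}^8, \qquad (x,y,z) \mapsto x \, h y h^{-1} z. \]
Work at a prime where all $h_{ij} \neq 0$, and let $y = \mathrm{diag}(\lambda, \lambda^{-1})$. The off-diagonal entries of the image have product:
\[ -h_{11} h_{12} h_{21} h_{22} (\lambda - \lambda^{-1})^2 \neq 0, \]
so the image leaves at most four choices for $y$. The matrix $hyh^{-1}$ has non-zero off-diagonal entries, and a non-zero diagonal entry since $\lambda + \lambda^{-1} \neq 0$. Given $y$, the image therefore determines $xz^{-1}$ and $xz$, leaving at most two choices for $(x,z)$.

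The remaining primes contribute a factor $p^{o(n)}$, so the fibres of our map have size at most $8^{\omega} p^{o(n)} \lesssim 1$. We conclude that $\lvert X \rvert^3 \lesssim \lvert A_{d_2}^8 \rvert \lesssim \lvert A_{d_2} \rvert \leq \lvert A_d \rvert$.
\end{proof}

In the other direction, three traces almost determine a matrix.

\begin{lem} \label{threetraces}
Let $\mathbb{F}$ be a field and let $g, g' \in SL_2(\mathbb{F})$ satisfy $\tr[g,g'] \neq 2$. Then $z \mapsto (\tr z, \tr gz, \tr g'z)$ is at most two-to-one on $SL_2(\mathbb{F})$.
\end{lem}

\begin{proof}
The matrix $\Theta = gg' - g'g$ has determinant $2 - \tr[g,g'] \neq 0$. In particular $1, g, g'$ are linearly independent, so the fibres of our map on the space of all $2 \times 2$ matrices are lines. These have direction $\Theta$, since $\tr \Theta = \tr g\Theta = \tr g'\Theta = 0$. Along such a line the determinant is a quadratic polynomial with leading coefficient $\det \Theta$.
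\end{proof}

\subsection{An Approximate Ring of Traces} \label{ring}

We can now complete the argument.

\begin{proof}[Proof of Proposition \ref{large}]
Let $\delta$ and $k$ be given by Proposition \ref{growth} for our constant $c$. There are at least $n$ short elements and $l_0 = o(n)$, so we can choose two, $g$ and $h$, which do not commute. They are then a free basis of the subgroup they generate, so $g' = hgh^{-1}$ does not commute with $g$. Thus $\tr[g,g'] - 2$ and
\[ \Delta = (\tr g)^2 - 4 = \tr(g^2) - 2 \]
are non-zero polynomials of degree $o(n)$.

\medskip \noindent
\emph{Step 1: Many polynomials of low degree.}
Let $l = \lfloor \delta n / (5\tilde{D}) \rfloor$ and:
\[ E_0 = \{ \tr[g,w] - 2 : w \in W_l \cup h^{-1} W_l \} \subseteq \Fp[t]. \]
For large $n$ these commutators have length at most $4l + 8l_0 \leq 5l$, so the elements of $E_0$ have degree at most $\delta n$. For $w \in W_l$, the matrix $z = w g^{-1} w^{-1}$ satisfies:
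\[ \tr z = \tr g, \qquad \tr gz = \tr[g,w], \qquad \tr g'z = \tr[g, h^{-1}w]. \]
By Lemma \ref{threetraces} over $\Fp(t)$ there are at most $2 \lvert E_0 \rvert^2$ such $z$, and each arises from $O(l)$ elements $w$. So (\ref{manywords}) gives:
\begin{equation} \label{manypolys}
\lvert E_0 \rvert \gtrsim \exp(\delta n / (70 \tilde{D})).
\end{equation}

As $f$ has only $2^{\omega}$ monic divisors, $\gcd(\Delta e (\Delta - e), f)$ is the same for all $e$ in some $E_1 \subseteq E_0 \setminus \{0, \Delta\}$ with $\lvert E_1 \rvert \gtrsim \lvert E_0 \rvert$. Let $d$ be the quotient of $f$ by this common divisor. Then $\deg d \geq n - 3\delta n \geq 0.9n$. Since $f$ is square-free, $\Delta$, $e$ and $\Delta - e$ are units of $R_d$ for every $e \in E_1$. In Steps 2 and 3 we work modulo $d$, and write $N = \lvert A_d \rvert^{1/3}$.

\medskip \noindent
\emph{Step 2: An approximate ring.}
Let $C$ be the set of elements of $A_d^2$ commuting with $g$. It is symmetric and contains $1$ and $g$. If $z = xgx^{-1}$ with $x \in A_d$, then $\tr z = \tr g$, while $\tr gz$ and $\tr g'z$ lie in $\tr(A_d^6)$. Lemma \ref{threetraces} applies outside a set of primes of total degree $o(n)$, so by Lemma \ref{fewtraces} there are $\lesssim N^2$ such $z$. Considering the largest fibre of $x \mapsto z$, we obtain $\lvert C \rvert \gtrsim N$.

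Since $\Delta$ is a unit, at each prime of $d$ there is a basis over the algebraic closure in which $g$ and all of $C$ are diagonal. Define:
\[ Z_j = \{ \tr(x^2) : x \in C^j \}, \qquad Z = Z_1. \]
Then $Z_1 \subseteq Z_2 \subseteq \cdots$ and $\lvert Z \rvert \geq 4^{-\omega} \lvert C \rvert \gtrsim N$. For diagonal $x,y \in SL_2$ and any $w = (w_{ij}) \in SL_2$, direct calculation gives:
\begin{equation} \label{identity}
\tr(x w y w^{-1}) = \alpha \tr(xy) + \beta \tr(xy^{-1}),
\end{equation}
where $\alpha = w_{11} w_{22}$ and $\beta = -w_{12} w_{21} = 1 - \alpha$. Taking $(x,y) = (g,g^{-1})$ shows that $\tr[g,w] - 2 = \beta \Delta$. So for $e = \tr[g,w] - 2 \in E_1$, the identity holds over $R_d$ for all $x, y$ in the group generated by $C$, and its coefficients $\beta = e/\Delta$ and $\alpha = (\Delta - e)/\Delta$ are units. Replace $(x,y)$ in (\ref{identity}) by $(xy, xy^{-1})$, and recall that $\pi_d(w) \in A_d^2$. As $\alpha + \beta = 1$, we find:
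\begin{equation} \label{sumset}
Z_j \subseteq \alpha Z_j + \beta Z_j \subseteq \tr(A_d^{8j+4}).
\end{equation}
For fixed $j$ the last set has size $\lesssim N$, by Lemma \ref{fewtraces}. By the Pl\"unnecke--Ruzsa inequality, so does $\alpha Z + Z$, and so does any sum of boundedly many copies of $\pm Z_j$.

Products reduce to sums: for commuting $x$ and $y$ we have
\[ \tr(x^2) \tr(y^2) = \tr((xy)^2) + \tr((xy^{-1})^2), \]
so $Z_i Z_j \subseteq Z_{i+j} + Z_{i+j}$. Also $1$ is a sum of $(p+1)/2$ copies of $2 \in Z$. Therefore:
\begin{equation} \label{approxring}
\lvert \gen{Z}{j} \rvert \lesssim N \quad \text{for every fixed } j.
\end{equation}

\medskip \noindent
\emph{Step 3: The ring contains many polynomials of low degree.}
Let $e \in E_1$, with $\alpha$ and $\beta$ as above. By Cauchy--Schwarz, the equation $\alpha z_1 + z_3 = \alpha z_2 + z_4$ has at least $\lvert Z \rvert^4 / \lvert \alpha Z + Z \rvert \gtrsim \lvert Z \rvert^3$ solutions in $Z$. So $\alpha(z_1 - z_2) \in Z - Z$ for $\gtrsim N^2$ pairs $(z_1, z_2) \in Z \times Z$. For each such pair put:
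\[ x_1 = \alpha z_1 + \beta \tr(g^2), \qquad x_2 = \alpha z_2 + 2\beta. \]
By (\ref{sumset}) these lie in $X = \tr(A_d^{12})$, and $x_1 - x_2 = \alpha(z_1 - z_2) + e$. As $\alpha$ is a unit, we have found, for each $e \in E_1$, $\gtrsim N^2$ pairs $(x_1,x_2) \in X \times X$ such that:
\[ \pi_d(e) \in x_1 - x_2 + Z - Z. \]
But $\lvert X \times X \rvert \lesssim N^2$. So one pair serves all $e$ in some $E_2 \subseteq E_1$ with $\lvert E_2 \rvert \gtrsim \lvert E_1 \rvert$. Fix $e_0 \in E_2$ and let $E = E_2 - e_0 \subseteq \Fp[t]$. Then $\pi_d(E) \subseteq Z+Z-Z-Z$, and by (\ref{approxring}):
\[ \lvert \pi_d(\gen{E}{k}) \rvert \lesssim N. \]

\medskip \noindent
\emph{Step 4: Conclusion.}
The elements of $E$ have degree at most $\delta n$. By (\ref{manypolys}), for large $n$ there are at least $\exp(\delta n/(100\tilde{D})) = p^{c\delta n}$ of them. Let $a$ be as in Proposition \ref{growth}. Since $1 \leq \deg a < M_0$ and $d$ is $M_0$-good, $a$ generates $R_d$. So the powers $a^i$ with $0 \leq i < \deg d$ are linearly independent in $R_d$. As $\deg d \geq 0.9n$, the elements of $\gen{E}{k}$ supplied by Proposition \ref{growth} are distinct modulo $d$. Hence $N \gtrsim p^{0.7n}$, and $\lvert A \rvert \geq N^3 \gtrsim p^{2.1n}$.
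\end{proof}

This finishes the proofs of Theorems \ref{mainthm} and \ref{bradford}.

\section{Non-Concentration Results} \label{sieve}

We deduce Corollary \ref{walks} by the second moment sieve of Lubotzky and Meiri \cite{LuMe}. It requires many primes whose pairwise products are good.

\begin{lem} \label{manyprimes}
Fix $M$. For large $n$ there is a set $\mathcal{P}$ of $\gg_{p,M} p^n/n$ primes of degree $n$, such that the product of any two distinct members of $\mathcal{P}$ is $M$-good.
\end{lem}

\begin{proof}
Let $a$ range over the finitely many non-constant polynomials of degree less than $M$. For a prime $P$ of degree $n$, let $P_a$ be the minimal polynomial of $a$ in $R_P$. Since $P$ divides the non-zero polynomial $P_a(a)$, of degree less than $Mn$, each map $P \mapsto P_a$ is at most $M$-to-one. As $\deg P_a$ divides $n$, all but $O(p^{n/2})$ of the $\gg p^n/n$ primes of degree $n$ satisfy $\deg P_a = n$ for every $a$. From these we may greedily select a positive proportion on which all the maps $P \mapsto P_a$ are injective. For distinct selected $P$ and $P'$, the minimal polynomial of $a$ in $R_{PP'}$ is $P_a P'_a$, of degree $2n$.
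\end{proof}

\begin{proof}[Proof of Corollary \ref{walks}]
Let $\gamma_P = \lvert \pi_P(X) \rvert / \lvert G_P \rvert^r$. We first check that $\gamma_P \leq 1/2$ for all primes $P$ of large degree. In case (i) the polynomial does not vanish identically on $G_P^r$, so $\gamma_P = O(p^{-\deg P})$ by the upper bound of Lang and Weil \cite{LangWeil} for the number of points on a proper subvariety. In case (ii) we use $x^2 = (-x)^2$. In case (iii) the eigenvalues are units of $\Fp[t]$, so $(\tr x)^p = \tr x$ on $X$, and case (i) applies.

Let $M$ and $\epsilon$ be as in Theorem \ref{mainthm}. Fix $\eta > 0$ with $p^{4\eta}(1-\epsilon) \leq 1$. For large $l$, let $n = \lfloor \eta l \rfloor$ and take $\mathcal{P}$ from Lemma \ref{manyprimes}. Let $x$ have law $(\mu_S^{(l)})^{\times r}$, and let $\phi_P$ be the indicator of the event $\pi_P(x) \in \pi_P(X)$, minus $\gamma_P$.

For distinct $P, P' \in \mathcal{P}$, the law of $\pi_{PP'}(x)$ is within $r p^{3n} (1-\epsilon)^l \leq r p^{-n}$ of the uniform measure on $G_P^r \times G_{P'}^r$, in the $\ell^1$ norm. Hence $\lvert \mathbb{E} \phi_P \phi_{P'} \rvert \leq r p^{-n}$. If $x \in X$ then $\sum_{P \in \mathcal{P}} \phi_P \geq \lvert \mathcal{P} \rvert / 2$, so:
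\[ (\mu_S^{(l)})^{\times r}(X) \leq \frac{4}{\lvert \mathcal{P} \rvert^2} \, \mathbb{E} \Big( \sum_{P \in \mathcal{P}} \phi_P \Big)^2 \leq \frac{4}{\lvert \mathcal{P} \rvert} + 4r p^{-n} \ll n p^{-n}, \]
which decays exponentially in $l$.
\end{proof}

\end{document}
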